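\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\G}{\varGamma}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}

\title{Optimal convergence theorems for nearly multiplicative connections on proper Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trentinaglia proved that recursive averaging turns a unital connection on a proper Lie groupoid into a multiplicative one when the defect $c$ and the norm $b$ of its effect satisfy $c\le\frac19b^{-2}$. We show that the connection can be deformed into a multiplicative one as soon as $c\le\frac12$, whatever the value of $b$, and that no larger constant will do. The deformation is given by an averaging flow. For the original recursion we prove convergence under the optimal bound $1/\sqrt2$ on the relative defect, and also whenever $c<\frac13$. An example shows that the recursion can break down for some $c<\frac12$.
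\end{abstract}

\tableofcontents

\section*{Introduction}

A multiplicative connection, or Cartan connection, on a Lie groupoid $\G\tto M$ makes the arrows act on $TM$. Such connections need not exist, even when $\G$ is proper: on a pair groupoid they amount to parallelisms of $M$. Unital connections always exist, but the maps which they induce between tangent spaces obey the composition law only up to an error. How large can this error be if it is still to guarantee a multiplicative connection? This paper gives the exact answer.

Trentinaglia \cite{T14} introduced an averaging operator for connections. He showed that its iterates converge when the error $c$ is at most $\frac19b^{-2}$, where $b\ge1$ bounds the norms of the induced maps. That theorem underlies his reduction of the existence problem to regular groupoids \cite{T14,T22}, which are studied in \cite{T18}. A version for Banach bundles appears in \cite{T24}. For groups, the correction of approximate homomorphisms by averaging goes back to Grove, Karcher and Ruh \cite{GKR}, de la Harpe and Karoubi \cite{HK}, and Kazhdan \cite{Kaz}; see also \cite{BOT,Joh,Sht}. Zung \cite{Zung} used it for maps from groupoids to compact groups, and Scoccola and Perea \cite{SP} give explicit thresholds for the related problem of approximate cocycles. We know of no earlier result of this kind with an optimal threshold.

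We use two methods. The first keeps the recursion of \cite{T14} and reads it as an iteration on the positive subspaces of an indefinite Hermitian form. It is in the spirit of the cone contractions of Perron--Frobenius theory \cite{Rugh}. The second replaces the recursion by a differential equation. Its right-hand side is the correction term of Johnson's iteration \cite{Joh}. What is new is the observation that in continuous time the error obeys an equation of its own, from which the connection has disappeared. This removes $b$ and produces the constant $\frac12$. A single family of examples shows that both methods reach the limit of what is possible. It combines spinor bundles \cite{ABS} with a discontinuous retraction of the kind studied by Dubins and Schwarz \cite{DS}. The results are stated in \S\ref{s:outline}.

\subsection*{General conventions}

Manifolds are Hausdorff and second countable, and may be disconnected. Vector bundles are smooth, real or complex, and of finite rank. A \emph{metric} on a vector bundle is a smooth field of inner products. A \emph{norm} is any continuous field of norms.

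Throughout, $\G\tto M$ is a proper Lie groupoid with source $s$ and target $t$. We put $\G_m=t^{-1}(m)$. For $C\subset M$ we write $\G C$ for the saturation and $\G|C$ for $s^{-1}(C)\cap t^{-1}(C)$. We fix an arbitrary normalized Haar system. This is a left invariant family of probability measures $\nu_m=(\chi\circ s)\mu_m$ on the fibers $\G_m$, where the $\mu_m$ form a smooth family of positive densities, $\chi\ge0$ is smooth, and $\supp\chi\cap\G K$ is compact for each compact $K\subset M$. Each $\nu_m$ has compact support. Integration against it is written $dk$. The few facts needed about these integrals are proved in Appendix~\ref{s:app}.

\section{Outline}\label{s:outline}

A \emph{pseudo-representation} of $\G$ on a vector bundle $E\to M$ is a smooth family of linear maps $\lambda_g:E_{sg}\to E_{tg}$. It is \emph{unital} if the units act as the identity, and \emph{invertible} if every $\lambda_g$ is. Its \emph{defect} is
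\[
 D(g,h)=\lambda_g\lambda_h-\lambda_{gh}\qquad(sg=th).
\]
A \emph{representation} is a unital pseudo-representation with $D=0$.

A \emph{connection} is a smooth family of right inverses $\eta_g:T_{sg}M\to T_g\G$ of the maps $T_gs$. It is \emph{unital} if $\eta_{1_m}=T_m1$ for all $m$. Its \emph{effect} is the pseudo-representation $\lambda_g=T_gt\circ\eta_g$ on $TM$. Using the product of the tangent groupoid, put
\[
 R(g,h)v=(\eta_g\lambda_hv)\cdot(\eta_hv)-\eta_{gh}v\in\ker T_{gh}s .
\]
The connection is \emph{multiplicative} if it is unital and $R=0$; its effect is then a representation. We identify $\ker T_gs$ with the Lie algebroid fiber $\mathfrak g_{tg}$ by right translation, so that $R(g,h):T_{sh}M\to\mathfrak g_{tg}$.

Given a norm on $E$, let
\[
 b(\lambda)=\sup\|\lambda_g\|,\qquad c(\lambda)=\sup\|D(g,h)\|.
\]
The \emph{relative defect} $\kappa(\lambda)\in[0,\infty]$ is the least constant such that
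\[
 |D(g,h)v|\le\kappa(\lambda)\,|\lambda_{gh}v|\qquad\text{for all }g,h,v.
\]
Taking $h=g^{-1}$ shows that a unital $\lambda$ is invertible if $c(\lambda)<1$ or $\kappa(\lambda)<1$. We say that a condition on these numbers holds \emph{locally} if $M$ is covered by invariant open sets over each of which it holds. The metric or norm may vary from one set to another.

\subsection*{Fast convergence}

When $\lambda$ is invertible, the averaging operators of \cite{T14} are
\begin{equation}\label{e:avg}
 \hat\lambda_g=\int_{tk=sg}\lambda_{gk}\lambda_k^{-1}\,dk,\qquad
 \hat\eta_gv=\int_{tk=sg}(\eta_{gk}\lambda_k^{-1}v)\cdot(\eta_k\lambda_k^{-1}v)^{-1}\,dk .
\end{equation}
Here $\hat\eta$ is a unital connection whose effect is $\hat\lambda$. We denote the iterates by $\lambda^{(i)}$ and $\eta^{(i)}$. The result to be improved is the following.

\begin{thm}[{\cite[Fast Convergence Theorems A and B]{T14}}]\label{t:old}
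Let $\lambda$ be unital, and suppose that $c(\lambda)\le\frac19b(\lambda)^{-2}$ locally, for some metric. Then all the $\lambda^{(i)}$ are invertible, and they converge in the $C^\infty$ topology to a representation. If $\lambda$ is the effect of a unital connection $\eta$, the $\eta^{(i)}$ converge in the $C^\infty$ topology to a multiplicative connection.
\end{thm}

\begin{thm}[Fast Convergence Theorem]\label{t:fast}
The conclusions of Theorem~\ref{t:old} hold for every unital $\lambda$ which satisfies locally, for some metric, one of the conditions
\[
 \textup{(a)}\quad\kappa(\lambda)\le\frac1{\sqrt2},\qquad\qquad\textup{(b)}\quad c(\lambda)<\frac13 .
\]
\end{thm}

The proof occupies \S\S\ref{s:est}--\ref{s:fast}. It shows that on compact parts of each orbit the defect of $\lambda^{(i)}$ is $O(\sigma_i)$, where $\sigma_{i+1}=\sigma_i^2/\sqrt{1+\sigma_i^2}$. So the convergence remains quadratic. Theorem~\ref{t:old} is used only for the tail of the sequence.

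If $c<1$ then $\|\lambda_g^{-1}\|\le b/(1-c)$, and hence $\kappa\le bc/(1-c)$. The hypothesis of Theorem~\ref{t:old} therefore gives $\kappa\le\frac18$ and $c\le\frac19$, well inside both (a) and (b). If the $\lambda_g$ are isometries then $\kappa=c$. If $\lambda_{g^{-1}}=\lambda_g^*$ for all $g$ then $\kappa\le c/\sqrt{1-c}$, so that (a) holds for $c\le\frac12$.

\subsection*{The averaging flow}

The first formula in \eqref{e:avg} can be written $\hat\lambda_g-\lambda_g=-\int D(g,k)\lambda_k^{-1}\,dk$. We replace $\lambda_k^{-1}$ by $\lambda_{k^{-1}}$ and let the time $\tau$ be continuous:
\begin{align}
 \frac{d}{d\tau}\lambda_g&=-\int_{tk=sg}D(g,k)\,\lambda_{k^{-1}}\,dk,\label{e:flow}\\
 \frac{d}{d\tau}\eta_g&=-\int_{tk=sg}R(g,k)\,\lambda_{k^{-1}}\,dk.\label{e:cflow}
\end{align}
Neither equation involves a norm. Our main result reads as follows.

\begin{thm}[Deformation Theorem]\label{t:flow}
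Let $\lambda$ be a unital pseudo-representation such that $c(\lambda)\le\frac12$ locally, for some norm.
\begin{enumerate}
\item[\textup{(A)}] Equation \eqref{e:flow} has a unique smooth solution $\lambda^\tau$, $0\le\tau<\infty$, starting at $\lambda$. It is unital, and it converges to a representation $\lambda^\infty$ at the rate $O(e^{-\tau})$ in every $C^\infty$ seminorm. If $c=c(\lambda)\le\frac12$ for a norm on all of $E$, then
\begin{equation}\label{e:bounds}
 c(\lambda^\tau)\le\frac{c}{2c+(1-2c)e^\tau},\qquad
 \|\lambda^\infty_g-\lambda_g\|\le b(\lambda)\Bigl(\frac1{\sqrt{1-2c}}-1\Bigr),
\end{equation}
the second inequality being asserted for $c<\frac12$ and $b(\lambda)<\infty$.
\item[\textup{(B)}] If $\lambda$ is the effect of a unital connection $\eta$, then \eqref{e:cflow} has a unique smooth solution $\eta^\tau$, $0\le\tau<\infty$, starting at $\eta$. It is unital, its effect is $\lambda^\tau$, and it converges at the same rate to a multiplicative connection $\eta^\infty$. If $\eta$ induces a multiplicative connection on $\G|Z$ for an invariant submanifold $Z$, then every $\eta^\tau$, $\tau\le\infty$, induces that same connection.
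\end{enumerate}
\end{thm}

Parts (A) and (B) are proved in \S\ref{s:flowA} and \S\ref{s:flowB}. These proofs do not use Theorem~\ref{t:old}.

\subsection*{Optimality}

The constants $\frac12$ and $1/\sqrt2$ cannot be increased, whatever the method of correction, even if one assumes $b=1$.

\begin{thm}\label{t:opt}
For each $\varepsilon>0$ there are a proper Lie groupoid $\G\tto M$, a Riemannian metric on $M$, and a unital connection whose effect satisfies
\[
 b(\lambda)=1,\qquad c(\lambda)\le\tfrac12+\varepsilon,\qquad\kappa(\lambda)\le\tfrac1{\sqrt2}+\varepsilon,
\]
such that $\G$ has no representation on $TM$. In particular $\G$ has no multiplicative connection.
\end{thm}

It is natural to ask whether the recursion itself works in the whole range of Theorem~\ref{t:flow}. It does not.

\begin{prop}\label{p:break}
There are a finite pair groupoid, a normalized Haar system, and a unital pseudo-representation $\lambda$ with $c(\lambda)<\frac12$ for some metric, such that $\lambda^{(1)}$ or $\lambda^{(2)}$ is not invertible.
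\end{prop}

The proofs are in \S\ref{s:ex} and \S\ref{s:more}. Thus the best bound on $c$ alone for the recursion \eqref{e:avg} is at least $\frac13$ and strictly less than $\frac12$. We have not determined it. The dimension of the examples in Theorem~\ref{t:opt} grows as $\varepsilon\to0$, and we make no claim about the best constants in a fixed dimension.

\subsection*{Applications}

The existence and deformation problems of \cite{T14} can now be posed for approximate solutions, with the widest possible tolerance.

\begin{cor}\label{c:retr}
Fix a norm on $TM$, and let $\mathcal C$ be the space of unital connections whose effect satisfies $c\le\frac12$. The multiplicative connections form a strong $C^\infty$ deformation retract of $\mathcal C$. A multiplicative connection along an invariant submanifold is induced by a multiplicative connection on $\G$ if and only if it is induced by an element of $\mathcal C$.
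\end{cor}

Here $C^\infty$ means that the homotopy carries smooth families to smooth families. The proof is at the end of \S\ref{s:flowB}.

\section{First examples}\label{s:ex}

\begin{exmp}
On the pair groupoid of a finite set with at least two points, let every arrow which is not a unit act on $\R$ as multiplication by $1/\sqrt2$. For the standard metric $c=\kappa=\frac12$, so Theorems~\ref{t:fast} and~\ref{t:flow} apply. Since $D(g,g^{-1})=-\frac12$ for these arrows, no change of metric brings the example within reach of Theorem~\ref{t:old}.
\end{exmp}

\subsection*{Proof of Theorem~\ref{t:opt}}

Let $N=4n+1$. Take an irreducible Hermitian Clifford module for $\R^N$, that is, matrices $\gamma(e)=\gamma(e)^*$ of size $2^{2n}$ which are linear in $e\in\R^N$ and satisfy $\gamma(e)^2=|e|^2$. For a unit vector $e$ let $P_e$ be the orthogonal projection $\frac12(1+\gamma(e))$. The Clifford relations give
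\begin{equation}\label{e:cliff}
 P_eP_{e'}P_e=\tfrac12(1+\langle e,e'\rangle)P_e .
\end{equation}
The images of the $P_e$ form a half-spinor bundle $\Sigma$ over $S^{4n}$, whose reduced class generates $\tilde K(S^{4n})$ \cite{ABS}. Hence $c_{2n}(\Sigma)\ne0$, and the underlying real bundle has Pontryagin class $p_n=\pm2c_{2n}(\Sigma)\ne0$.

Let $u_0,\dots,u_N\in\R^N$ be unit vectors with $\langle u_i,u_j\rangle=-1/N$ for $i\ne j$. Their sum is zero, so the half-spaces $U_i$ below cover $\R^N$. Put
\begin{align*}
 U_i&=\{p:\langle p,u_i\rangle>-1/N\},& e_i(p)&=(u_i+p)/|u_i+p|,\\
 U_\infty&=\{p:|p|>1\},& e_\infty(p)&=p/|p|.
\end{align*}
On the relevant domains we have $|u_i+p|^2>1-2/N$, $\langle u_i+p,u_j+p\rangle>-3/N$ and $\langle p,u_i+p\rangle>0$. So on every overlap, those involving $U_\infty$ included,
\begin{equation}\label{e:angle}
 \langle e_i(p),e_j(p)\rangle\ge-\delta,\qquad\delta=3/(N-2).
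\end{equation}

Let $X$ be the disjoint union of $U_0,\dots,U_N,U_\infty$, and let $e:X\to S^{4n}$ be given by the $e_i$. Let $M$ be the total space of $e^*\Sigma$, and write $e$ also for the induced map on $M$. The obvious map $\pi:M\to\R^N$ is a surjective submersion. The groupoid
\[
 \G=\{(x,y)\in M\times M:\pi x=\pi y\}
\]
is closed in $M\times M$, hence proper. A linear connection on $e^*\Sigma$ gives splittings $T_xM=\im P_{e(x)}\oplus\R^N$ in which $T\pi$ is the second projection. We give $M$ the direct sum metric and set
\[
 \lambda_{(x,y)}=P_{e(x)}P_{e(y)}\oplus\id,\qquad\eta_{(x,y)}v=(\lambda_{(x,y)}v,v).
\]
This is a unital connection with effect $\lambda$, and $b(\lambda)=1$. The defect at $((x,y),(y,z))$ is
\[
 -P_{e(x)}(1-P_{e(y)})\cdot(1-P_{e(y)})P_{e(z)}\oplus0 .
\]
By \eqref{e:cliff} and \eqref{e:angle}, each of the two factors has squared norm at most $(1+\delta)/2$, while $|\lambda_{(x,z)}v|^2\ge\frac12(1-\delta)|v|^2$. Therefore
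\[
 c(\lambda)\le\frac{1+\delta}2,\qquad\kappa(\lambda)\le\frac{1+\delta}{\sqrt{2(1-\delta)}},
\]
and these are the required bounds when $n$ is large.

A representation of $\G$ on $TM$ would be a descent datum for $TM$ along $\pi$. Since $\pi$ has local sections, $TM$ would be the pullback of a bundle on $\R^N$, hence trivial. But over the sphere $|p|=2$ in the zero section above $U_\infty$, the bundle $TM$ is the sum of $\Sigma$ and a trivial bundle, so it has $p_n\ne0$. \qed

\section{Basic recursive estimates}\label{s:est}

Let $\HH$ be a Hilbert space and $q$ a Hermitian form on it, given by a bounded invertible self-adjoint operator. Write $q(f)=q(f,f)$. Assume that $q\le0$ on some subspace of finite codimension $d$. We call a subspace \emph{positive} if it has dimension $d$ and $q$ is positive definite on it.

If $P$ is positive, then $\HH=P\oplus P'$, where $P'$ is the $q$-orthogonal complement. We have $q\le0$ on $P'$, since $q$ cannot be positive definite in dimension $d+1$. The restriction of $q$ to $P'$ is again given by an invertible operator. So $-q$ is an inner product on $P'$ equivalent to the original one. We norm $P$ by $q$ and $P'$ by $-q$, so that $q(w+z)=|w|^2-|z|^2$.

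The positive subspaces $Q$ are then the graphs of the maps $B:P\to P'$ with $\|B\|<1$, and $Q'=\{B^*p+p:p\in P'\}$. Define
\[
 \delta(P,Q)=\|B\|\big/\sqrt{1-\|B\|^2}.
\]
Equivalently, $\delta(P,Q)$ is the least $\sigma\ge0$ such that
\begin{equation}\label{e:delta}
 |q(f,g)|^2\le-\sigma^2q(f)q(g)\qquad(f\in Q,\ g\in P').
\end{equation}
If $Q$ and $\tilde Q$ are the graphs of $B$ and $\tilde B$, then $q(w+Bw,\tilde B^*p+p)=\langle(\tilde B-B)w,p\rangle$. Hence
\begin{equation}\label{e:graphs}
 \|\tilde B-B\|\le\delta(\tilde Q,Q).
\end{equation}

\begin{lem}\label{l:contr}
Let $Q_k$ be a continuous family of positive subspaces indexed by a compact probability space. Suppose that $P$ is positive and $\delta(P,Q_k)\le\sigma$ for all $k$. Then there is a positive subspace $\bar P$ with the following property. For every bounded linear map $\alpha$ from $\HH$ to a $d$-dimensional space such that $q\le0$ on $\ker\alpha$, the image $\hat Q$ of $\int(\alpha|Q_k)^{-1}dk$ is positive, and
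\[
 \delta(P,\hat Q)\le\sigma,\qquad\delta(\bar P,\hat Q)\le\frac{\sigma^2}{\sqrt{1+\sigma^2}} .
\]
\end{lem}

\begin{proof}
Let $Q_k$ be the graph of $B_k:P\to P'$, so that $\|B_k\|\le\rho:=\sigma/\sqrt{1+\sigma^2}$. Let $\bar P$ be the graph of $\bar B=\int B_k\,dk$.

The maps $\alpha|Q_k$ are invertible because $Q_k\cap\ker\alpha=0$. Fix $v\ne0$ in the target of $\alpha$, and write
\[
 f_k=(\alpha|Q_k)^{-1}v=w_k+B_kw_k,\qquad f=\int f_k\,dk=w+z,\qquad\Delta=\int|w_k-w|^2dk .
\]
Since $\alpha f=v$, we have $f\ne0$ and $f_k-f\in\ker\alpha$. Thus $|w_k-w|\le|B_kw_k-z|$, and
\[
 \Delta\le\int|B_kw_k|^2dk-|z|^2\le\rho^2(|w|^2+\Delta)-|z|^2 .
\]
It follows that
\[
 0\le(1-\rho^2)\Delta\le\rho^2|w|^2-|z|^2\le\rho^2q(f).
\]
In particular $|z|\le\rho|w|$, so $\hat Q$ is positive and $\delta(P,\hat Q)\le\sigma$. We also get $\Delta\le\sigma^2q(f)$.

Now take $g=\bar B^*p+p\in\bar P'$. Then
\[
 q(f,g)=\langle\bar Bw-z,p\rangle=-\int\langle w_k-w,(B_k-\bar B)^*p\rangle\,dk,
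\]
and
\[
 \int|(B_k-\bar B)^*p|^2dk\le\rho^2|p|^2-|\bar B^*p|^2\le-\rho^2q(g).
\]
By the Cauchy--Schwarz inequality, $|q(f,g)|^2\le-\sigma^2\rho^2q(f)q(g)$. In view of \eqref{e:delta} this says $\delta(\bar P,\hat Q)\le\sigma\rho$.
\end{proof}

\section{The fast convergence theorem}\label{s:fast}

Averaging commutes with restriction to invariant open sets. We may therefore assume that (a) or (b) holds for a metric on all of $E$. Let $d$ be the rank of $E$.

Fix $m\in M$, and put $S=\G_m$ and $S_0=\supp\nu_m$. For $x,y,z\in S$ write
\[
 \lambda_{xy}=\lambda_{x^{-1}y},\qquad D_{xyz}=\lambda_{xy}\lambda_{yz}-\lambda_{xz}.
\]
By left invariance, $\hat\lambda_{xy}=\int_S\lambda_{xk}\lambda_{yk}^{-1}dk$. Let $\HH=L^2(S,\nu_m;s^*E)$, and define $\alpha_x:\HH\to E_{sx}$ and $\beta_y:E_{sy}\to\HH$ by
\[
 \alpha_xf=\int\lambda_{xk}f(k)\,dk,\qquad(\beta_yv)(k)=\lambda_{yk}^{-1}v .
\]
These depend continuously on $x$ and $y$, and
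\[
 \alpha_y\beta_y=\id,\qquad\hat\lambda_{xy}=\alpha_x\beta_y .
\]
Put $Q_y=\im\beta_y$. For all $x,y\in S$ we have
\begin{align}
 \alpha_xf&=-\int D_{xyk}f(k)\,dk&&\text{if }f\in\ker\alpha_y,\label{e:K}\\
 \lambda_{xy}v&=\lambda_{xk}f(k)+D_{xyk}f(k)&&\text{if }f=\beta_yv,\ k\in S.\label{e:Q}
\end{align}

\begin{lem}\label{l:form}
The pseudo-representation $\hat\lambda$ is invertible. There is a form $q$ on $\HH$, as in \S\ref{s:est}, such that $q\le0$ on $\ker\alpha_y$ for all $y\in S$ and $Q_y$ is positive for all $y\in S_0$.
\end{lem}

\begin{proof}
\emph{Case} (a). Let $o=1_m$. Setting $F(k)=\lambda_{ok}f(k)$ identifies $\HH$ with $L^2(S,\nu_m;E_m)$, and $\alpha_of$ is the mean $\bar F$ of $F$. Put
\[
 q(f)=|\bar F|^2-\|F-\bar F\|^2=2|\bar F|^2-\|F\|^2 .
\]
By hypothesis $|D_{oyk}f(k)|\le|F(k)|/\sqrt2$. So \eqref{e:K} gives $q\le0$ on $\ker\alpha_y$.

If $f=\beta_yv$ with $v\ne0$, then \eqref{e:Q} gives
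\[
 \|F-\bar F\|^2\le\|F-\lambda_{oy}v\|^2=\int|D_{oyk}f(k)|^2dk\le\tfrac12\|F\|^2 .
\]
Hence $q(f)\ge0$, and so $\hat\lambda_{oy}v=\bar F\ne0$. As $m$ and $y$ are arbitrary, $\hat\lambda$ is invertible. If $y\in S_0$, the last displayed inequality is strict, because $D_{oyy}=0$ while $F(y)\ne0$. Then $q(f)>0$.

\emph{Case} (b). Let $c=c(\lambda)$, and let $T$ be the compact operator on $\HH$ given by $(Tf)(x)=\alpha_xf$. By \eqref{e:K}, $\|Tf\|\le c\|f\|$ on $\ker\alpha_y$.

For $f\in Q_y$, subtract \eqref{e:Q} at $k=x$ from its mean over $k$. This gives
\[
 f(x)-(Tf)(x)=\int D_{xyk}f(k)\,dk-D_{xyx}f(x),
\]
so that $\|Tf\|\ge(1-2c)\|f\|$. Since $c<1-2c$, we can choose a number $a$ strictly between the two which is not a singular value of $T$. The form $q(f)=\|Tf\|^2-a^2\|f\|^2$ has the required properties. Here every $Q_y$, $y\in S$, is positive. So $Q_y\cap\ker\alpha_x=0$, and $\hat\lambda_{xy}$ is invertible.
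\end{proof}

\subsection*{Proof of Theorem~\ref{t:fast}}

\emph{Step 1: the iterates exist.} Set $Q_y^{(1)}=Q_y$ and, recursively,
\[
 Q^{(i+1)}_y=\im\int_{S_0}\bigl(\alpha_y|Q_k^{(i)}\bigr)^{-1}dk .
\]
Fix a positive subspace $P=P_1$, and let $\sigma_1$ be the maximum of $\delta(P,Q_k)$ over the compact set $S_0$. Put $\sigma_{i+1}=\sigma_i^2/\sqrt{1+\sigma_i^2}$. This sequence decreases to zero.

Apply Lemma~\ref{l:contr} at each stage, once with $P$ and once with $P_i$. We obtain positive subspaces $P_i$ such that, for all $i\ge2$ and $y\in S$, the subspace $Q_y^{(i)}$ is positive and
\begin{equation}\label{e:balls}
 \delta(P,Q_y^{(i)})\le\sigma_1,\qquad\delta(P_i,Q_y^{(i)})\le\sigma_i .
\end{equation}
We claim that
\begin{equation}\label{e:iter}
 \lambda^{(i)}_{xy}=\alpha_x\bigl(\alpha_y|Q^{(i)}_y\bigr)^{-1}\qquad(i\ge1).
\end{equation}
This holds for $i=1$. If it holds for $i$, then $\lambda^{(i)}_{xk}(\lambda^{(i)}_{yk})^{-1}=\alpha_x(\alpha_y|Q_k^{(i)})^{-1}$ for $k\in S_0$, and integration gives it for $i+1$. Positivity makes the right-hand side of \eqref{e:iter} invertible for $i\ge2$. Since $m$ is arbitrary, all the iterates are defined and invertible on the whole of $\G$.

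\emph{Step 2: decay along an orbit.} Use the decomposition $\HH=P\oplus P'$. As $q\le0$ on $\ker\alpha_x$, we can write $\alpha_x(w+z)=a_x(w+A_xz)$ with $a_x=\alpha_x|P$ invertible and $\|A_x\|\le1$. For $i\ge2$ let $Q_y^{(i)}$ be the graph of $B_y$. By \eqref{e:balls} and \eqref{e:graphs},
\[
 \|B_y\|\le\rho:=\sigma_1/\sqrt{1+\sigma_1^2}<1,\qquad\|B_y-B_z\|\le2\sigma_i .
\]
So the operators $T_{xy}=1+A_xB_y$ and their inverses are bounded independently of $i,x,y$, and $\|T_{xy}-T_{xz}\|\le2\sigma_i$. By \eqref{e:iter} we have $\lambda^{(i)}_{xy}=a_xT_{xy}T_{yy}^{-1}a_y^{-1}$, whence
\[
 \lambda^{(i)}_{xy}\lambda^{(i)}_{yz}-\lambda^{(i)}_{xz}
 =a_x\bigl[T_{xy}T_{yy}^{-1}(T_{yz}-T_{yy})+T_{xy}-T_{xz}\bigr]T_{zz}^{-1}a_z^{-1}.
\]
Let $C$ be a compact subset of the orbit of $m$. By properness $S\cap s^{-1}(C)$ is compact, so $a_x$ and $a_x^{-1}$ are bounded on it. Therefore $b(\lambda^{(i)}|C)$ is bounded and $c(\lambda^{(i)}|C)=O(\sigma_i)$.

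\emph{Step 3: smooth convergence.} Take $C$ to contain $\supp\chi\cap\G m$ and any given finite subset of the orbit. By Step~2 there is an $i$ with
\[
 c(\lambda^{(i)}|C)<\tfrac19\,b(\lambda^{(i)}|C)^{-2}.
\]
By continuity and properness the same inequality holds over a neighborhood $W$ of $C$. Lemma~\ref{l:adj} gives an open set $U$ with $C\subset U\subset W$ such that averaging commutes with restriction to $\G|U$. Theorem~\ref{t:old} applies to $\lambda^{(i)}$, and to $\eta^{(i)}$, on the proper groupoid $\G|U$. Every composable pair of arrows lies in some such $\G|U$, so the theorem follows. \qed

\section{The averaging flow (pseudo-representations)}\label{s:flowA}

If $\lambda$ is unital then $D(1,k)=0$, so the right-hand side of \eqref{e:flow} vanishes at the units. We may thus regard \eqref{e:flow} as an equation in the affine space of unital pseudo-representations. Everything rests on the next identity, in which $\lambda$ does not appear. A dot denotes $d/d\tau$.

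\begin{lem}\label{l:key}
Along a unital solution of \eqref{e:flow},
\begin{equation}\label{e:key}
 \dot D(g,h)=-D(g,h)-\int_{tl=sh}D(g,h)D(l,l^{-1})\,dl-\int_{tk=sg}D(g,k)D(k^{-1},h)\,dk .
\end{equation}
\end{lem}

\begin{proof}
We have $\dot D(g,h)=\dot\lambda_g\lambda_h+\lambda_g\dot\lambda_h-\dot\lambda_{gh}$. Associativity gives
\[
 \lambda_gD(h,l)-D(gh,l)=D(g,h)\lambda_l-D(g,hl).
\]
Therefore
\[
 -\dot D(g,h)=\int_{tk=sg}D(g,k)\lambda_{k^{-1}}\lambda_h\,dk
 +\int_{tl=sh}\bigl[D(g,h)\lambda_l-D(g,hl)\bigr]\lambda_{l^{-1}}\,dl .
\]
In the last term substitute $k=hl$. By left invariance it becomes $-\int D(g,k)\lambda_{k^{-1}h}\,dk$, which combines with the first integral to give $\int D(g,k)D(k^{-1},h)\,dk$. Finally, $\lambda_l\lambda_{l^{-1}}=\id+D(l,l^{-1})$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t:flow}(A)}

Equation \eqref{e:flow} commutes with restriction to invariant open sets. So we may assume that $c(\lambda)\le\frac12$ for a norm on all of $E$.

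Let $U\subset M$ be a relatively compact open set which is adjusted in the sense of Appendix~\ref{s:app}. We use the Banach spaces $C^r_b$ described there, over $\G|U$ and over its composable pairs, with norms $\|\cdot\|_r$. The letter $C$ denotes constants depending on $U$ and $r$. By Lemma~\ref{l:int}, the right-hand side of \eqref{e:flow} is a continuous polynomial map on $C^r_b$. So there is a unique maximal solution in $C^r_b$, and it exists for as long as its norm stays bounded. Let $D^\tau$ be its defect.

\emph{Step 1: the uniform estimate.} Put $c_U(\tau)=c(\lambda^\tau|U)$ and $c_0=c_U(0)$. We may assume $c_0>0$, for otherwise the solution is constant. Multiplying \eqref{e:key} by $e^\tau$ and integrating, we get
\[
 e^\tau c_U(\tau)\le y(\tau):=c_0+2\int_0^\tau e^uc_U(u)^2\,du .
\]
Thus $\dot y\le2e^{-\tau}y^2$, that is, $1/y(\tau)\ge1/c_0-2(1-e^{-\tau})$. Since $c_0\le\frac12$, this yields
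\begin{equation}\label{e:cU}
 c_U(\tau)\le\frac{c_0}{2c_0+(1-2c_0)e^\tau}\le\frac12 .
\end{equation}

\emph{Step 2: existence for all time.} For $r\ge1$, equation \eqref{e:key} and the Leibniz rule give
\begin{equation}\label{e:Dr}
 e^\tau\|D^\tau\|_r\le\|D^0\|_r+C\int_0^\tau e^u\bigl(\|D^u\|_0\|D^u\|_r+\|D^u\|_{r-1}^2\bigr)\,du .
\end{equation}
Equation \eqref{e:flow} gives, for $r\ge0$,
\begin{equation}\label{e:lr}
 \|\dot\lambda^\tau\|_r\le C\|D^\tau\|_r\|\lambda^\tau\|_r .
\end{equation}
By \eqref{e:cU}, induction on $r$ and Gronwall's inequality, $\|D^\tau\|_r$ and then $\|\lambda^\tau\|_r$ are bounded on bounded time intervals. So the solution exists for all $\tau\ge0$ in every $C^r_b$, and it is smooth in $(\tau,g)$. Every compact subset of $M$ lies in some $U$, by Lemma~\ref{l:adj}. By uniqueness these solutions fit together into a unique smooth solution on $\G$, and $c(\lambda^\tau)\le\frac12$.

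\emph{Step 3: leaving the endpoint.} We show that $\|D^\tau(g,h)\|<\frac12$ for all $g,h$ and all $\tau>0$. By \eqref{e:key},
\[
 e^\tau\|D^\tau(g,h)\|\le\frac12+\frac12\int_0^\tau e^u\Bigl(\int_{tl=sh}\|D^u(l,l^{-1})\|\,dl+\int_{tk=sg}\|D^u(g,k)\|\,dk\Bigr)du .
\]
Each inner integral is at most $\frac12$. The claim holds at $(g,h)$ as soon as one of them is less than $\frac12$ for all $u>0$.

If $\chi(sg)>0$, then the unit $1_{sg}$ lies in the support of $\nu_{sg}$. Since $D^u(g,1_{sg})=0$, the second integral is less than $\frac12$. This proves the claim whenever $\chi(sg)>0$. Now $\chi(sl)>0$ for almost every $l$, so the case just proved makes the first integral less than $\frac12$ for all $h$ and all $u>0$. The claim follows in general.

The composable pairs of $\G|\overline U$ form a compact set, so $c_U(1)<\frac12$. Starting \eqref{e:cU} at time $1$, we obtain $\|D^\tau\|_0=O(e^{-\tau})$.

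\emph{Step 4: convergence.} Suppose that $\|D^\tau\|_{r-1}=O(e^{-\tau})$. Then \eqref{e:Dr} shows that $z(\tau)=e^\tau\|D^\tau\|_r$ satisfies
\[
 z(\tau)\le C'+C'\int_0^\tau e^{-u}z(u)\,du
\]
for some constant $C'$, and so $z$ is bounded. Hence $\|D^\tau\|_r=O(e^{-\tau})$ for every $r$. By \eqref{e:lr}, $\|\lambda^\tau\|_r$ is bounded and $\|\dot\lambda^\tau\|_r=O(e^{-\tau})$. Thus $\lambda^\tau$ converges at the stated rate, and the limit is unital with zero defect.

The middle term of \eqref{e:cU} increases with $c_0$, which gives the first bound in \eqref{e:bounds}. Call that bound $\gamma(\tau)$. For $c<\frac12$ we have $\int_0^\infty\gamma=-\frac12\log(1-2c)$. By \eqref{e:flow}, $\|\dot\lambda^\tau_g\|\le\gamma(\tau)\,b(\lambda^\tau|U)$ on $\G|U$. So $b(\lambda^\tau|U)\le b(\lambda)\exp\int_0^\tau\gamma$, and
\[
 \|\lambda^\infty_g-\lambda_g\|\le b(\lambda)\Bigl(\exp\int_0^\infty\gamma-1\Bigr).
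\]
This is the second bound in \eqref{e:bounds}. \qed

\begin{rem}
Lemma~\ref{l:key}, Step~1 and the last paragraph use only left invariance and the submultiplicativity of the norm. Let $G$ be a discrete amenable group, $X$ a reflexive Banach space, and $\lambda:G\to B(X)$ a bounded unital map with $c=c(\lambda)<\frac12$. Solve \eqref{e:flow} in $\ell^\infty(G;B(X))$, with a left invariant mean, taken in the weak operator topology, in place of the integral. The same estimates give a representation within distance $b(\lambda)((1-2c)^{-1/2}-1)$ of $\lambda$. Compare \cite{BOT,Joh,Kaz,Sht}.
\end{rem}

\section{The averaging flow (connections)}\label{s:flowB}

Let $J_g$ be the affine space of right inverses $\xi$ of $T_gs$, and put $\lambda(\xi)=T_gt\circ\xi$. For composable $g,h$ the formula
\[
 (\xi*\xi')v=(\xi\lambda(\xi')v)\cdot(\xi'v)
\]
defines a product $J_g\times J_h\to J_{gh}$. It is associative, its units are the $T_m1$, and $\lambda(\xi*\xi')=\lambda(\xi)\lambda(\xi')$. It is affine in each variable, because the product of $T\G$ is the differential of that of $\G$.

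Regard $J_g$ as the hyperplane $a=1$ in the vector space
\[
 \tilde J_g=\{(\xi,a)\in L(T_{sg}M,T_g\G)\times\R:T_gs\circ\xi=a\,\id\}.
\]
Then $*$ extends to an associative bilinear product of these spaces, and $\lambda$ extends to a linear multiplicative map. The hyperplane $a=0$ is $L(T_{sg}M,\mathfrak g_{tg})$. Multiplication by a zero vector of $T\G$ on the right is the differential of right translation. So for $X$ in this hyperplane we have
\begin{equation}\label{e:ideal}
 X*\xi'=X\circ\lambda(\xi').
\end{equation}

In this notation $R(g,h)=\eta_g*\eta_h-\eta_{gh}$, and \eqref{e:cflow} becomes $\dot\eta_g=-\int R(g,k)*\eta_{k^{-1}}\,dk$. This is \eqref{e:flow} for the product $*$. It preserves unitality, and applying $\lambda$ shows that the effect of a solution solves \eqref{e:flow}. The proof of Lemma~\ref{l:key} uses only bilinearity, associativity and units, so it applies to $*$. Together with \eqref{e:ideal} it gives
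\begin{equation}\label{e:Rkey}
 \dot R(g,h)=-R(g,h)-\int_{tl=sh}R(g,h)D(l,l^{-1})\,dl-\int_{tk=sg}R(g,k)D(k^{-1},h)\,dk ,
\end{equation}
where $D$ is the defect of the effect.

\subsection*{Proof of Theorem~\ref{t:flow}(B)}

Let $U$ be as in \S\ref{s:flowA}. Equation \eqref{e:cflow} is a polynomial equation for $\eta^\tau-\eta$ in $C^r_b$, so it has a unique maximal solution there. By uniqueness in part (A), the effect of this solution is $\lambda^\tau$. From \eqref{e:Rkey},
\[
 e^\tau\|R^\tau\|_r\le\|R^0\|_r+C\int_0^\tau\|D^u\|_r\,e^u\|R^u\|_r\,du .
\]
Since $\|D^u\|_r$ is integrable on $[0,\infty)$, Gronwall's inequality gives $\|R^\tau\|_r=O(e^{-\tau})$. Then
\[
 \|\dot\eta^\tau\|_r\le C\|R^\tau\|_r\|\lambda^\tau\|_r=O(e^{-\tau}).
\]
So the solution exists for all time and converges at the stated rate. The solutions for different $U$ and $r$ fit together as before. The limit is a unital connection with $R=0$.

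Let $Z$ be an invariant submanifold. The effect of any connection preserves $TZ$, and the induced connection on $\G|Z$ is multiplicative exactly when it is unital and $R(g,h)$ vanishes on $T_{sh}Z$ for $g,h\in\G|Z$. By \eqref{e:Rkey}, the restriction of $R^\tau$ to $TZ$ satisfies a linear homogeneous equation. If it vanishes at $\tau=0$, it vanishes for all $\tau$, by Gronwall's inequality over $Z\cap U$. Then $\dot\eta^\tau_g$ vanishes on $T_{sg}Z$, by \eqref{e:cflow}. \qed

\subsection*{Proof of Corollary~\ref{c:retr}}

The flow preserves $\mathcal C$ by \eqref{e:bounds}, and it fixes the multiplicative connections. A smooth family in $\mathcal C$ indexed by a manifold $Y$ is a unital connection on $\G\times Y\tto M\times Y$ with effect $\lambda\oplus\id$. For a direct sum norm this effect has $c\le\frac12$. So Theorem~\ref{t:flow} applies to the whole family at once.

Differentiate \eqref{e:cflow} repeatedly, using \eqref{e:flow}, \eqref{e:key} and \eqref{e:Rkey}. Every term contains a factor $R$, so all $\tau$-derivatives of $\eta^\tau$ of positive order are $O(e^{-\tau})$ in every seminorm. The substitution $\tau=u/(1-u)$ therefore gives a smooth homotopy for $0\le u\le1$. The last assertion of the corollary is immediate from Theorem~\ref{t:flow}(B). \qed

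\section{One more example}\label{s:more}

We prove Proposition~\ref{p:break}. The following lemma produces pseudo-representations of a finite pair groupoid whose defect is easy to bound.

\begin{lem}\label{l:build}
Let $S$ be a finite set, and let $F$ and $G_z$ $(z\in S)$ be Euclidean spaces. Let $\theta_{kz}:G_z\to F$ and $d_{zk}:F\to G_z$ be linear maps with $\theta_{kk}=0$ and $d_{kk}=0$. Suppose that all the products $\theta_{oz}d_{zk}$ and $d_{oz}\theta_{zk}$ have norm at most $a$. On $V=\bigoplus G_z$ put
\[
 \phi_kw=\sum_z\theta_{kz}w_z,\qquad\lambda_{zk}=\id+d_{zk}\phi_k .
\]
Then $\lambda$ is a unital pseudo-representation of $S\times S$ on $S\times V$. As $\varepsilon\to0$ it satisfies $c(\lambda)\le a+O(\varepsilon)$ for the metrics
\[
 |w|_k^2=|\phi_kw|^2+\varepsilon^2\sum_{z\ne k}|w_z|^2+\varepsilon^4|w_k|^2 .
\]
\end{lem}

\begin{proof}
We may assume $z\ne o$. Since $\phi_zd_{zk}=\theta_{zz}d_{zk}=0$, the vector $u=(\lambda_{oz}\lambda_{zk}-\lambda_{ok})w$ has only the two components
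\[
 u_z=d_{zk}\phi_kw,\qquad u_o=d_{oz}\phi_zw-d_{ok}\phi_kw .
\]
Hence $|\phi_ou|=|\theta_{oz}d_{zk}\phi_kw|\le a|\phi_kw|$ and $\varepsilon|u_z|=O(\varepsilon)|w|_k$. Separating the term $d_{oz}\theta_{zk}w_k$ from the rest of $u_o$, we also get $\varepsilon^2|u_o|\le a\varepsilon^2|w_k|+O(\varepsilon)|w|_k$. These bounds give $|u|_o\le(a+O(\varepsilon))|w|_k$.
\end{proof}

\subsection*{Proof of Proposition~\ref{p:break}}

\emph{Step 1: the data.} Let $S_0=\{1,\dots,8\}\times\{1,\dots,N\}\times\{\pm1\}$, with points $k=(i_k,j_k,\sigma_k)$. Let $S=S_0\sqcup\{x,y\}$. The uniform probability measure on $S_0$ defines a normalized Haar system on $S\times S$. Take
\[
 G_l=\R^8\quad(l\in S_0),\qquad G_x=\R1_x,\qquad G_y=\R1_y,\qquad F=\R^2\oplus\R^2,
\]
where $1_x$ and $1_y$ are unit vectors.

In $\R^2$ consider the unit vectors $f=(1,0)$, $\psi=\frac1{13}(12,5)$, $e=\frac15(4,3)$ and $\varphi=\frac1{13}(5,12)$. They satisfy
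\[
 \langle\varphi,f\rangle=\tfrac5{13},\qquad\langle\varphi,e\rangle=\tfrac{56}{65},\qquad
 \langle\psi,f\rangle=\tfrac{12}{13},\qquad\langle\psi,e\rangle=\tfrac{63}{65}.
\]
For $u\in\R^2$ and $\sigma=\pm1$ define vectors of $F$ by $u^x=(u,0)$, $u^y=(0,u)$ and $u^\sigma=(u,\sigma u)/\sqrt2$.

The $8\times8$ matrix $\Xi=(2\delta_{ij}-1)$ has eigenvalues $2$ and $-6$, and its absolute value is $|\Xi|=(2\delta_{ij}+\frac12)$. Rescaling the columns of $\Xi|\Xi|^{-1/2}$ and of $|\Xi|^{1/2}$, we obtain $\zeta_i,\xi_j\in\R^8$ with
\[
 \langle\zeta_i,\xi_j\rangle=2\delta_{ij}-1,\qquad|\zeta_i|=\tfrac{13\sqrt2}{12},\qquad|\zeta_i||\xi_j|=\tfrac52 .
\]
Let $0<a<\frac12$. For $k,l\in S_0$ with $j_k\ne j_l$, and for $z\in\{x,y\}$, put
\begin{align*}
 \theta_{kl}w&=\langle\zeta_{i_k},w\rangle f^{\sigma_l},& d_{lk}u&=-a\langle\varphi^{\sigma_l},u\rangle\xi_{i_k},\\
 \theta_{kz}1_z&=e^z,& d_{zk}u&=-a\langle\psi^z,u\rangle1_z .
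\end{align*}
Let all other $\theta$ and $d$ be zero. The nonzero products $\theta d$ have norm $a$. For $l,l'\in S_0$ and $z,z'\in\{x,y\}$, the products $d_{lk}\theta_{kl'}$, $d_{lk}\theta_{kz}$, $d_{zk}\theta_{kl}$ and $d_{zk}\theta_{kz'}$ have norms at most $\frac{25}{26}a$, $\frac{840}{845}a$, $a$ and $\frac{63}{65}a$ respectively. Lemma~\ref{l:build} thus gives a unital $\lambda$ with $c(\lambda)<\frac12$.

\emph{Step 2: the choice of $N$ and $a$.} Put $p=1-1/N$ and $h=1+\frac34p$, and consider the equation
\begin{equation}\label{e:tune}
 \bigl(1-\tfrac{63}{65}a\bigr)\bigl(1-\tfrac5{13}ah\bigr)=\tfrac{672}{845}\,pha^2 .
\end{equation}
At $a=0$ the left side is the larger. At $a=\frac12$ and $p=1$ the left side is $\frac{4623}{13520}$ and the right side is $\frac{4704}{13520}$. So for large $N$ there is a solution $a\in(0,\frac12)$, which we fix. Define $\beta$ by the first equation below; then \eqref{e:tune} is equivalent to the second.
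\begin{equation}\label{e:two}
 \beta=a\bigl(\tfrac{56}{65}\sqrt2+\tfrac5{13}\beta h\bigr),\qquad
 1=a\bigl(\tfrac{63}{65}+\tfrac{12}{13\sqrt2}\,p\beta h\bigr).
\end{equation}

\emph{Step 3: the second iterate.} Fix $l\in S_0$ and write $\sigma=\sigma_l$. For $k\in S_0$ let $n_k\in G_l$ be $\xi_{i_k}$ if $j_k\ne j_l$, and zero otherwise. Let $\bar n$ be the mean of the $n_k$. Then $\langle\zeta_i,\bar n\rangle=-\frac34p$ for all $i$. The vectors
\[
 g_k=1_x+\sigma1_y+\beta(n_k-\bar n)
\]
satisfy
\[
 \phi_kg_k=\begin{cases}e^x+\sigma e^y+\beta hf^\sigma&\text{if }j_k\ne j_l,\\ e^x+\sigma e^y&\text{if }j_k=j_l.\end{cases}
\]
By the first equation in \eqref{e:two}, $d_{lk}\phi_kg_k=-\beta n_k$. So $v_l=\lambda_{lk}g_k$ does not depend on $k$. For $z\in\{x,y\}$ it follows that
\[
 \hat\lambda_{zl}v_l=\int\lambda_{zk}g_k\,dk=1_x+\sigma1_y-a\langle\psi^z,e^x+\sigma e^y+p\beta hf^\sigma\rangle1_z .
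\]
By the second equation in \eqref{e:two}, this says
\[
 \hat\lambda_{yl}v_l=1_x,\qquad\hat\lambda_{xl}v_l=\sigma_l1_y .
\]
If $\hat\lambda$ is invertible, we conclude that
\[
 \lambda^{(2)}_{xy}1_x=\int\hat\lambda_{xl}\hat\lambda_{yl}^{-1}1_x\,dl=\int\sigma_l1_y\,dl=0 .
\]
So $\lambda^{(2)}$ is not invertible. \qed

The same failure occurs for connections. On the pair groupoid of the manifold $S\times V$, the maps $\lambda_{zk}$ define a unital pseudo-representation on the tangent bundle, and this is the effect of a unital connection. One uses a Haar system which projects to the one chosen above.

\appendix
\section{Haar integrals over adjusted open sets}\label{s:app}

Following \cite{T14}, we call an open set $U\subset M$ \emph{adjusted} if $\supp\chi\cap\G U\subset U$. The Haar system then restricts to a normalized Haar system on $\G|U$. The operators \eqref{e:avg} and the equations \eqref{e:flow} and \eqref{e:cflow} all commute with this restriction. The intersection of two adjusted sets is adjusted.

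\begin{lem}\label{l:adj}
Let $C\subset M$ be compact, and let $W$ be an open neighborhood of $C\cup(\supp\chi\cap\G C)$. There is a relatively compact adjusted open set $U$ with $C\subset U\subset W$.
\end{lem}

\begin{proof}
We may shrink $W$ so that it is relatively compact. Put $A=\supp\chi\smallsetminus W$. By properness the saturation of a compact set is closed. For compact $K$ the set $A\cap\G K$ is therefore compact, and $K\cap\G A=K\cap\G(A\cap\G K)$ is closed. So $\G A$ is closed. It does not meet $C$, and $U=W\smallsetminus\G A$ has the required properties.
\end{proof}

Let $\Omega$ be a relatively compact open subset of a manifold that carries a vector bundle. We write $C^r_b(\Omega)$ for the Banach space of $C^r$ sections over $\Omega$ whose derivatives of order at most $r$ are bounded. Derivatives are measured with auxiliary metrics and linear connections on the ambient manifold, and different choices give equivalent norms. Pullback along an ambient smooth map that takes $\Omega'$ into $\Omega$ is bounded. Pointwise composition of linear maps satisfies
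\[
 \|AB\|_r\le C\sum_{i+j=r}\|A\|_i\|B\|_j .
\]

\begin{lem}\label{l:int}
Let $U$ be adjusted and relatively compact. Let $f:Y\to M$ be smooth, and let $O\subset Y$ be a relatively compact open set with $f(O)\subset U$. Put $\Omega=\{(y,k)\in O\times\G|U:tk=f(y)\}$. For sections of a vector bundle pulled back from $Y$, Haar integration in $k$ is a bounded linear map $C^r_b(\Omega)\to C^r_b(O)$.
\end{lem}

\begin{proof}
By properness $\Omega$ has compact closure in $\{(y,k):tk=f(y)\}$. A finite partition of unity over this closure reduces the integral to integrals in product coordinates. In each of them the section is multiplied by a fixed smooth compactly supported function which contains the factor $\chi(sk)$. Since $U$ is adjusted, the part of the support of this factor lying over a compact subset of $O$ is a compact subset of $\Omega$. We may therefore differentiate under the integral sign, and the Leibniz rule gives the bound.
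\end{proof}

\end{document}
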